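\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Virtual Chern classes and Milnor classes\\ for varieties with unobstructed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the virtual Chern class and the Milnor class from local complete intersections to all
quasi-projective schemes whose singularities have unobstructed deformations. The singular locus may
have any dimension. The virtual class is characterized by two properties: it satisfies the
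Verdier-Riemann-Roch formula, without defect, for all local complete intersection morphisms, and it is
the Chern-Schwartz-MacPherson class on rigid schemes. The construction applies to every characteristic
class that commutes with smooth pullback, and gives in particular fundamental classes in algebraic
cobordism. As applications we show that all smoothings of a projective scheme with unobstructed
singularities have the same Chern numbers, and we prove a Verdier-type Riemann-Roch theorem for flat
morphisms that need not be local complete intersections.
\end{abstract}

\section*{Introduction}

All schemes in this paper are quasi-projective over $\C$. Let $c_*:F(X)\to A_*(X)$ be the
Chern-Schwartz-MacPherson transformation from constructible functions to Chow groups \cite{M},
\cite[Ex.~19.1.7]{Ful}. A local complete intersection (lci) morphism $g:X\to Y$ has a virtual tangent
bundle $T_g$ and a Gysin map $g^*$, and the twisted pullback
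\[ g^{\#}:=c(T_g)\cap g^*:\;A_*(Y)\to A_*(X) \]
is functorial in $g$. For smooth $g$ one has the Verdier-Riemann-Roch formula $g^{\#}c_*=c_*g^*$
\cite{Y}. For a regular embedding $i:X\hookrightarrow Y$ it fails, and Sch\"urmann
\cite[Thm.~0.1]{Sch} computed the defect:
\begin{equation}\label{defect}
i^{\#}c_*(\alpha)-c_*(i^*\alpha)=c(N)^{-1}\cap k^*c_*\bigl(\Phi_i(\alpha)\bigr).
\end{equation}
Here $k$ is the zero section of the normal bundle $N$. The function $\Phi_i(\alpha)\in F(N)$ is obtained
by taking the nearby cycles of $\alpha$ in the deformation to the normal cone and subtracting the
pullback of $\alpha|X$.\\

If $X$ is itself a local complete intersection, it has a second Chern class, the virtual or
Fulton-Johnson class $c^{FJ}(X)=(X\to pt)^{\#}[pt]$ \cite{FJ}. This class has no defect, so it is
preserved in flat families and computes the Chern class of any smoothing. The difference
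$c^{FJ}(X)-c_*(1_X)$ is the Milnor class (compare \cite{BLSS,PP2,Sch} and, for recent work, \cite{CCMS}).

The standard extensions to other singularities use Segre classes \cite[Ex.~4.2.6]{Ful}, and they lose
this invariance. For instance, six general lines through a point of $\PP^3$ are a flat limit of smooth
curves of Euler characteristic $-4$, whereas their Fulton class has degree $-3$. No deformation
invariant Chern class can exist on all varieties, because the projective cone over the rational normal
quartic is a limit both of $\PP^2$ and of $\PP^1\times\PP^1$ \cite{Pi}. The vertex of this cone has
obstructed deformations. We show that the theory extends whenever there are no such local obstructions.\\

We write $L$ for cotangent complexes and use the following terminology.
\begin{itemize}
\item $\Sigma(X)$ is the support of $\T^1_X=\mathcal{E}xt^1(L_X,\Oo_X)$, and $X$ is {\bf rigid} if
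$\Sigma(X)=\emptyset$.
\item An affine scheme has the {\bf lifting property} if each of its flat deformations over a finite
local $\C$-algebra $B$ lifts along every surjection $B'\to B$ of such algebras.
\item $X$ is {\bf unobstructed} if all its affine open subschemes have the lifting property.
\end{itemize}
These are conditions on the singularities only. An unobstructed projective scheme may well be a singular
point of the Hilbert scheme. Since obstructions lie in a coherent module that commutes with completion,
it suffices that the completed local rings of $X$ have unobstructed deformations. Examples are local
complete intersections, Cohen-Macaulay subschemes of codimension two in a manifold \cite{Sa}, reduced
schemes that are locally in the linkage class of a complete intersection, such as Gorenstein ones of
codimension three \cite{Bu,He}, quotient singularities that are smooth in codimension two \cite{Sl}, and
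isolated singularities with a smooth versal base.

\begin{thm}\label{main}
There is a unique way to assign a class $c^{\vir}(X)\in A_*(X)$ to every unobstructed scheme $X$ such
that:
\begin{itemize}
\item[(V1)] $g^{\#}c^{\vir}(Y)=c^{\vir}(X)$ for every lci morphism $g:X\to Y$ of unobstructed schemes.
\item[(V2)] $c^{\vir}(X)=c_*(1_X)$ if $X$ is rigid.
\end{itemize}
\end{thm}

Taking $Y=pt$ shows that $c^{\vir}=c^{FJ}$ on local complete intersections. So we define the {\bf Milnor
class} of an unobstructed scheme by
\[ M(X):=c^{\vir}(X)-c_*(1_X). \]
It commutes with $g^{\#}$ for smooth $g$. For a regular embedding $i:X\hookrightarrow Y$ of unobstructed
schemes, (V1) and (\ref{defect}) give
\begin{equation}\label{cobound}
M(X)-i^{\#}M(Y)=c(N)^{-1}\cap k^*c_*\bigl(\Phi_i(1_Y)\bigr).
\end{equation}
Thus the defect for $1_Y$ is a difference of two intrinsic classes. Conversely, this formula computes
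every Milnor class.

\begin{cor}\label{milnor}
Let $X$ be unobstructed. There are a torsor $\pi:X'\to X$ under a vector bundle and a regular embedding
$i:X'\hookrightarrow Z$ into a rigid scheme, and $M(X)$ is determined by
\begin{equation}\label{formula}
\pi^{\#}M(X)=c(N)^{-1}\cap k^*c_*\bigl(\Phi_i(1_Z)\bigr).
\end{equation}
The class $M(X)$ comes from $A_*(\Sigma(X))$. If $X$ has isolated singularities, then
\[ M(X)=\sum_x\bigl(\chi(F_x)-1\bigr)[x], \]
where $F_x$ is the general (possibly singular) fibre of the semiuniversal deformation of $(X,x)$.
\end{cor}

Theorem \ref{main} is a case of a general extension principle. By a {\bf pullback theory} we mean a
contravariant functor $(H,g^{\#})$ from schemes and lci morphisms to abelian groups such that $\pi^{\#}$
is bijective for every torsor $\pi$ under a vector bundle. Examples are Chow groups and algebraic
cobordism $\Omega_*$ \cite{LM}, with the Gysin maps twisted by any invertible multiplicative class of
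$T_g$.

\begin{thm}\label{general}
Let $H$ be a pullback theory. Suppose that classes $\theta(Z)\in H(Z)$ are given for all rigid $Z$, with
$p^{\#}\theta(Z)=\theta(W)$ for every smooth morphism $p:W\to Z$ of rigid schemes. Then $\theta$ has a
unique extension $\theta^{\vir}$ to unobstructed schemes such that
$g^{\#}\theta^{\vir}(Y)=\theta^{\vir}(X)$ for every lci morphism $g:X\to Y$ between them.
\end{thm}

The choice $\theta(Z)=c_*(1_Z)$ gives Theorem \ref{main}. Another choice is the class in $\Omega_*(Z)$
of a resolution of $Z_{\rm red}$ that is functorial for smooth morphisms \cite[Thm.~3.36]{Ko}. It
extends the fundamental class of Levine-Morel from local complete intersections to all unobstructed
schemes, compatibly with lci pullback. By a theorem of Levine \cite{Le}, no such extension exists for
all Cohen-Macaulay schemes.

\begin{cor}\label{smoothing}
Let $X$ be unobstructed, and let $f:\mathcal X\to C$ be a flat morphism to a smooth curve, with one
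fibre equal to $X$ and all other fibres smooth.
\begin{enumerate}
\item The nearby cycle function satisfies $c_*\bigl(\psi_f(1_{\mathcal X})\bigr)=c^{\vir}(X)$.
\item If $f$ is projective, then all Chern numbers of the smooth fibres depend only on $X$.
\end{enumerate}
\end{cor}

The function $\psi_f(1_{\mathcal X})$ itself does depend on the smoothing when the singularities are
not isolated, as the families $xy=t\,s(z)$ show. So the corollary does not follow by comparing Milnor
fibres point by point.\\

Finally we obtain a Verdier-type Riemann-Roch theorem for morphisms without a virtual tangent bundle.
For $f:X\to Y$ and $p:Y'\to Y$ we write $X_{Y'}=X\times_YY'$, with projection $p_X:X_{Y'}\to X$.

\begin{thm}\label{flat}
Let $f:X\to Y$ be a flat morphism with unobstructed fibres, where $Y$ is arbitrary. Then $X_{Y'}$ is
unobstructed whenever $Y'$ is smooth. There is a unique homomorphism $f^{\vir}:A_*(Y)\to A_*(X)$ with
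\begin{equation}\label{fvir}
f^{\vir}c_*(p_*1_{Y'})=p_{X*}\,c^{\vir}(X_{Y'})
\end{equation}
for all projective $p:Y'\to Y$ with $Y'$ smooth. If $f$ is lci, then $f^{\vir}=f^{\#}$. Write any
$\alpha\in F(Y)$ as $\sum n_j\,p_{j*}1_{Y_j}$ with such morphisms $p_j:Y_j\to Y$. Then
\begin{equation}\label{defect2}
f^{\vir}c_*(\alpha)-c_*(f^*\alpha)=\sum_j n_j\,(p_j)_{X*}M(X_{Y_j}),
\end{equation}
and this class is supported on the set of points at which the fibres of $f$ are not rigid.
\end{thm}

The idea is to let a rigid scheme play the part that an ambient manifold plays for a local complete
intersection. Its local form is due to Herzog \cite{He}, who attached to a strongly unobstructed
Cohen-Macaulay local algebra a rigid deformation, unique up to adjoining variables. Our contribution is
the global statement. We do not glue local deformations. Instead we pass to an affine torsor, following
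Jouanolou, and compare two rigid deformations of it by means of Artin-Popescu approximation. Invariants
of smoothings of isolated singularities were studied by Wahl \cite{W} and Looijenga \cite{Lo}. For
determinantal singularities, Euler characteristics of the generic perturbation of a given matrix occur
in \cite{EG,NOT}, and globally in \cite{PP1}.

The method does not cover obstructed singularities, for which Theorem \ref{main} is false in general by
the example above. Nor does it cover compact analytic spaces, for which we have no affine torsor.

\section{Versal morphisms}

We use the following standard results. The first three are in \cite{An,Il}.

\begin{itemize}
\item[(C1)] {\bf transitivity:} For $X\xrightarrow{g}Y\xrightarrow{h}Z$ there is a triangle
$Lg^*L_h\to L_{hg}\to L_g$. A morphism $g$ is smooth (resp.\ lci) near a closed point $x$ if and only if
$H^{-1}$ (resp.\ $H^{-2}$) of $L_g\otimes^L\C_x$ vanishes. If $g$ is lci, then $L_g$ is locally a complex
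of vector bundles in degrees $-1,0$. For a regular embedding it is $N^\vee[1]$.

\item[(C2)] {\bf extension of morphisms:} The obstruction to extending $u:X\to Z$ over a square zero
thickening of $X$ with ideal $\mathcal M$ lies in $\Ext^1(Lu^*L_Z,\mathcal M)$.

\item[(C3)] {\bf obstruction classes:} Let $B'\to B$ be a surjection of finite local $\C$-algebras with
kernel $\C$. A flat $B$-scheme $U_B$ with closed fibre $U$ has a class $o(U_B)\in\Ext^2(L_U,\Oo_U)$,
which vanishes if and only if $U_B$ has a flat lifting to $B'$. For a morphism $U_B\to V_B$ of flat
$B$-schemes with closed fibre $g$, the classes $o(U_B)$ and $o(V_B)$ have the same image in
$\Ext^2(Lg^*L_V,\Oo_U)$.

\item[(C4)] {\bf approximation} \cite{Po}{\bf :} Let $J$ be an ideal of a finitely generated
$\C$-algebra $S$. Suppose that a finite system of polynomial equations over $S$ has a solution in the
$J$-adic completion of $S$. Then it has a solution, congruent to the given one modulo $J^2$, in an
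\'etale $S$-algebra $S'$ with $S'/JS'=S/J$.

\item[(C5)] {\bf affine torsors} \cite{Jo}{\bf :} Every $Y$ has a torsor $Y^a\to Y$ under a vector bundle
with $Y^a$ affine. Any morphism from an affine scheme to $Y$ lifts to $Y^a$.
\end{itemize}

Note also that every open neighbourhood of a closed subscheme of an affine scheme contains an affine
one: invert a function that is $1$ on the subscheme and vanishes outside the neighbourhood.\\

We call a morphism $u:X\to Z$ {\bf versal} if it is lci and
\[ \T^1(u):=\mathcal{E}xt^1(Lu^*L_Z,\Oo_X)=0. \]
This sheaf is coherent, and for affine $X$ its sections form the corresponding $\Ext$-group. A scheme is
rigid exactly when its identity is versal. Versal morphisms have the following properties.

\begin{itemize}
\item[(Ve1)] {\bf smooth morphisms:} If $u:X\to Z$ is versal and $p:X'\to X$ is smooth, then $up$ is
versal. If $q:Z\to Z'$ is smooth, then $u:X\to Z$ is lci (resp.\ versal) if and only if $qu$ is. In
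particular, a scheme that is smooth over a rigid scheme is rigid.

\item[(Ve2)] {\bf Kodaira-Spencer map:} A regular embedding $i:X\hookrightarrow Z$ is versal if and only
if the natural map $N\to\T^1_X$ is surjective.

\item[(Ve3)] {\bf spreading out:} Let $j:X\hookrightarrow W$ be a regular embedding and $w:W\to Z$ a
morphism such that $wj$ is versal. Then $w$ is versal near $X$. In particular, the target of a versal
regular embedding is rigid near the image.
\end{itemize}

\begin{proof}
The first claim of (Ve1) is flat base change for $\mathcal{E}xt^1$. The second follows from (C1), since
$L_q$ is a vector bundle. For (Ve2), the triangle $Li^*L_Z\to L_X\to N^\vee[1]$ gives an exact sequence
\[ N\to\T^1_X\to\T^1(i)\to\mathcal{E}xt^1(N^\vee,\Oo_X)=0. \]
For (Ve3), let $x\in X$ be a closed point. In the exact sequence
\[ H^{-3}(L_j\otimes^L\C_x)\to H^{-2}(L_w\otimes^L\C_x)\to H^{-2}(L_{wj}\otimes^L\C_x) \]
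the outer terms vanish, so $w$ is lci near $x$. Let $a_1,\dots,a_d$ be a regular sequence defining $X$
at $x$. Put $R_l=\Oo_{W,x}/(a_1,\dots,a_l)$ and
$E_l=\Ext^1_{\Oo_{W,x}}\bigl((Lw^*L_Z)_x,R_l\bigr)$. These modules are finitely generated,
$E_d=\T^1(wj)_x=0$, and
\[ E_{l-1}\xrightarrow{\;a_l\;}E_{l-1}\longrightarrow E_l \]
is exact. By Nakayama's lemma and descending induction, $\T^1(w)_x=E_0=0$.
\end{proof}

The next lemma says that a versal morphism factors through every other lci morphism, up to a smooth
change of the target.

\begin{lem}\label{extension}
Let $u:X\to Z$ be a versal morphism of affine schemes and $g:X\to Y$ an lci morphism. There is a
commutative diagram
\[ \begin{CD}
X @= X @= X\\
@V g VV @VV j V @VV u V\\
Y @<< p < W @>> w > Z
\end{CD} \]
with $W$ affine, $j$ a regular embedding, $p$ smooth and $w$ versal. If $g$ is versal as well, then $w$
can be chosen smooth.
\end{lem}

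\begin{proof}
By (C5) we can factor $g$ through a closed embedding of $X$ into $V=Y^a\times\A^n$. This embedding is
regular by (Ve1). Let $I$ be its ideal. The $\Oo_X$-module $I/I^2$ is projective and $\T^1(u)=0$, so by
(C2) the map $u^*$ lifts to a homomorphism $u_1:\Oo(Z)\to\Oo(V)/I^2$.

Choose generators $\xi_1,\dots,\xi_r$ of the $\Oo(X)$-module of derivations
$\Hom(u^*\Omega_Z,\Oo_X)$. Put $S=\Oo(V)[s_1,\dots,s_r]$ and $J=(I,s_1,\dots,s_r)$. Then
\[ a\mapsto u_1(a)+\sum_l\xi_l(a)\,s_l \]
is a homomorphism $\Oo(Z)\to S/J^2$. All the $\Oo_X$-modules $J^m/J^{m+1}$ are projective, so (C2) lifts
it step by step to the $J$-adic completion of $S$. Apply (C4) to equations of $Z$ in an affine space. We
get an affine \'etale neighbourhood $W=\Spec S'$ of $X$ in $V\times\A^r$ and a morphism $w:W\to Z$ which
agrees modulo $J^2$ with the homomorphism above. The projection $p:W\to Y$ is smooth, and $wj=u$. By
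(Ve3), $w$ is versal after shrinking $W$ around $X$.

Now assume that $g$ is versal. Then $j$ is versal by (Ve1), and (C1) gives an exact sequence
\[ \Hom(j^*\Omega_W,\Oo_X)\to\Hom(u^*\Omega_Z,\Oo_X)\to\Ext^1(Lj^*L_w,\Oo_X)\to0. \]
The first arrow sends $\partial/\partial s_l$ to $\xi_l$, so the $\Ext$-group vanishes. Locally
$Lj^*L_w$ is a complex of vector bundles $E^{-1}\to E^0$, and we have shown that the dual map is
surjective. Hence $E^{-1}\to E^0$ is injective on every fibre. By (C1), $w$ is smooth near $X$, and we
shrink $W$ once more.
\end{proof}

\begin{lem}\label{existence}
The following conditions on a scheme $X$ are equivalent.
\begin{itemize}
\item[(a)] $X$ is unobstructed.
\item[(b)] There are a smooth surjection $X'\to X$ and a versal morphism $X'\to Z$.
\item[(c)] Every affine scheme that is smooth over $X$ has a versal regular embedding into a rigid
affine scheme.
\end{itemize}
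In particular, rigid schemes are unobstructed, and so is every scheme that is smooth over an
unobstructed one.
\end{lem}

\begin{proof}
{\em Step 1. An affine scheme $U$ with the lifting property has an embedding as in (c).}

Write $\Oo(U)=P/(f_1,\dots,f_a)$ with $P$ a polynomial ring. Let $\rho$ be a matrix whose columns
generate the relations among the $f_l$. Choose generators $\tau_1,\dots,\tau_m$ of the $\Oo(U)$-module
$\T^1_U(U)$. They define a deformation of $U$ over $\C[t]/(t)^2$, where $t=(t_1,\dots,t_m)$. By
assumption it lifts successively to all $\C[t]/(t)^n$. By flatness, the equations and relations lift at
each step. In the limit we get a row $F$ and a matrix $R$ over $P[[t]]$, reducing to $(f_l)$ and $\rho$,
with $FR=0$.

By (C4) we may assume, without changing them modulo $(t)^2$, that $F$ and $R$ have entries in an \'etale
$P[t]$-algebra $Q$ with $Q/(t)=P$. Let $Z=\Spec Q/(F)$. All relations among the $f_l$ lift, so
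$t:Z\to\A^m$ is flat along its zero fibre $U$. Hence $U\hookrightarrow Z$ is a regular embedding. The
map $N\to\T^1_U$ sends the basis $\partial/\partial t_l$ to the $\tau_l$, up to sign. So the embedding
is versal by (Ve2), and by (Ve3) we can shrink $Z$ to a rigid affine scheme.

{\em Step 2. If (b) holds, then every affine scheme $U$ that is smooth over $X$ has the lifting property.}

Let $U'$ be the disjoint union of the members of a finite affine open cover of $U\times_XX'$. Then
$q:U'\to U$ is a smooth surjection, and $u:U'\to Z$ is versal by (Ve1). It suffices to consider
$B'\to B$ as in (C3). Let $U_B$ be a deformation of $U$. Since $q$ is a smooth morphism of affine
schemes, it lifts to a smooth morphism $U'_B\to U_B$. By flatness, $U'_B$ is obtained from $U'$ by
successive square zero thickenings with ideal $\Oo_{U'}$. So by (C2), $u$ extends to a $B$-morphism
$U'_B\to Z\times\Spec B$.

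The trivial deformation of $Z$ lifts to $B'$. Therefore $o(U'_B)$ lies in the kernel of
\[ \Ext^2(L_{U'},\Oo_{U'})\to\Ext^2(Lu^*L_Z,\Oo_{U'}). \]
This kernel is a quotient of $\Ext^2(L_u,\Oo_{U'})$, which vanishes because $u$ is lci and $U'$ is
affine. So $o(U'_B)=0$. By (C3) again, $o(U_B)$ maps to zero in
\[ \Ext^2(Lq^*L_U,\Oo_{U'})=\Ext^2(L_U,\Oo_U)\otimes_{\Oo(U)}\Oo(U'). \]
As $q$ is faithfully flat, $o(U_B)=0$.

Step 1, applied to an affine open cover, shows that (a) implies (b). Steps 1 and 2 show that (b) implies
(a) and (c). Clearly (c) implies (b).
\end{proof}

\begin{lem}\label{total}
Let $f:X\to Y$ be flat with unobstructed fibres, and let $Y$ be smooth. Then $X$ is unobstructed. If a
fibre is rigid near a point $x$, then so is $X$.
\end{lem}

\begin{proof}
The inclusion of a closed fibre is a regular embedding. Let $U$ be an affine open subset of such a
fibre. By Lemma \ref{existence} we can apply Lemma \ref{extension} to $U\to X$. It gives a smooth
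morphism $W\to X$ whose image contains $U$, together with a versal morphism on $W$. Finitely many of
these images cover $X$, so condition (b) holds. If $U$ is rigid, then $U\to X$ is versal by (Ve2), and
$X$ is rigid near $U$ by (Ve3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
First let $X$ be affine and unobstructed. Choose a versal morphism $u:X\to Z$ to a rigid affine scheme
and put
\begin{equation}\label{def}
\theta^{\vir}(X):=u^{\#}\theta(Z).
\end{equation}
Let $u':X\to Z'$ be a second choice. Lemma \ref{extension} gives $j:X\hookrightarrow W$ with $W$ smooth
over both $Z$ and $Z'$, and hence rigid. So
\[ u^{\#}\theta(Z)=j^{\#}\theta(W)=u'^{\#}\theta(Z'), \]
and (\ref{def}) is well defined. If $X$ is rigid, the choice $u=\mathrm{id}$ gives
$\theta^{\vir}(X)=\theta(X)$.

Next let $g:X\to Y$ be an lci morphism of unobstructed affine schemes. Choose versal morphisms
$u:X\to Z$ and $v:Y\to Z'$ to rigid affine schemes, and take the diagram of Lemma \ref{extension}. Both
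$w$ and $vp$ are versal morphisms on the unobstructed affine scheme $W$. By the previous paragraph,
$w^{\#}\theta(Z)=p^{\#}v^{\#}\theta(Z')$. Applying $j^{\#}$ we get
$\theta^{\vir}(X)=g^{\#}\theta^{\vir}(Y)$.

For an arbitrary unobstructed $X$, choose $\pi_X:X^a\to X$ as in (C5) and define $\theta^{\vir}(X)$ by
\begin{equation}\label{def2}
\pi_X^{\#}\theta^{\vir}(X)=\theta^{\vir}(X^a).
\end{equation}
An lci morphism $g:X\to Y$ of unobstructed schemes lifts to $g^a:X^a\to Y^a$, which is lci by (Ve1).
Hence
\[ \pi_X^{\#}g^{\#}\theta^{\vir}(Y)=(g^a)^{\#}\theta^{\vir}(Y^a)=\theta^{\vir}(X^a)
=\pi_X^{\#}\theta^{\vir}(X), \]
and $\pi_X^{\#}$ is injective. This proves the pullback formula. The case $g=\mathrm{id}$ shows that
(\ref{def2}) does not depend on the torsor. If $X$ is rigid, then so is $X^a$, and
$\theta^{\vir}(X)=\theta(X)$. Finally, any extension with the required property satisfies (\ref{def})
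and (\ref{def2}), which proves uniqueness.
\end{proof}

\section{Milnor classes}

We now prove the remaining statements of the introduction and give some examples. We begin by comparing
the generalized vanishing cycles of two versal embeddings.

\begin{lem}\label{phi}
Let $i:U\hookrightarrow Z$ be a versal regular embedding and $x\in U$ a closed point. The generic value
of $\Phi_i(1_Z)$ on the fibre $N_x$ does not depend on $i$. If $x\notin\Sigma(U)$, then $\Phi_i(1_Z)$
vanishes on $N_x$.
\end{lem}

\begin{proof}
Suppose that $i=wj$ with $j:U\hookrightarrow W$ a closed embedding and $w$ smooth. Locally in the
analytic topology $W=Z\times\C^r$, and $j(U)$ is the graph of a map $U\to\C^r$. Extending this map to
$Z$ and subtracting it, we may assume that $j(U)=U\times\{0\}$. Then the deformation to the normal cone
of $j$ is the product of that of $i$ with $\C^r$. So $\Phi_j(1_W)$ is the pullback of $\Phi_i(1_Z)$
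under a surjection of vector bundles.

The assertions are local, so we may assume that all schemes are affine. By Lemma \ref{extension}, any two
versal embeddings are related in the above way to a third one. This proves the first assertion. For the
second we may assume that $U$ is rigid, and compare $i$ with the identity of $U$, for which $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{milnor}]
Take $X'=X^a$, and let $i$ be a versal embedding as in Lemma \ref{existence}(c). Since $M(Z)=0$ and
$\pi^{\#}M(X)=M(X')$, formula (\ref{formula}) follows from (\ref{cobound}). By Lemma \ref{phi}, the
function $\Phi_i(1_Z)$ is supported over $\Sigma'=\Sigma(X')=\pi^{-1}\Sigma(X)$. So the right side of
(\ref{formula}) is the direct image of the same expression formed on $N|\Sigma'$. The map
$\pi^{\#}:A_*(\Sigma(X))\to A_*(\Sigma')$ is bijective and commutes with the direct images. Hence $M(X)$
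comes from $A_*(\Sigma(X))$.

Suppose that the singularities are isolated. Then $\Sigma'$ is a disjoint union of affine spaces
$\pi^{-1}(x)$, and the coefficient of $[x]$ is the generic value of $\Phi_i(1_Z)$ on $N|\pi^{-1}(x)$.
Choose an affine neighbourhood $U$ of $x$, with no other singular point, such that
$\pi^{-1}(U)=U\times\A^r$. Let $t:Z_U\to\A^m$ be constructed as in Step 1 of Lemma \ref{existence},
starting from a $\C$-basis of $\T^1_U(U)$. It is a semiuniversal deformation of $(X,x)$. By Lemma
\ref{phi} we may compute the generic value with $U\times\A^r\hookrightarrow Z_U\times\A^r$, and so with
$U\hookrightarrow Z_U$.

For this embedding the deformation to the normal cone is $\{(z,v,h):t(z)=hv\}$. A Milnor representative
of $t$ is a topological fibre bundle with fibre $F_x$ outside a proper analytic subset of its base. If
$v$ is not in the tangent cone of this subset, then the nearby fibre of $h$ at $(x,v,0)$ is a bundle over
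a ball with fibre $F_x$. So the generic value is $\chi(F_x)-1$. For complete intersections this is the
computation in \cite[\S2]{Sch}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smoothing}]
By Lemma \ref{total}, $\mathcal X$ is unobstructed. The inclusion $i_t$ of any closed fibre
$\mathcal X_t$ has trivial normal bundle. So for Chow groups, with pullbacks twisted by a multiplicative
class that is $1$ on trivial bundles, Theorem \ref{general} gives
\begin{equation}\label{spec}
\theta^{\vir}(\mathcal X_t)=i_t^*\,\theta^{\vir}(\mathcal X).
\end{equation}
Let $X=\mathcal X_0$. The class $M(\mathcal X)$ comes from $A_*(X)$, and $i_0^*i_{0*}=0$. Hence
\[ c^{\vir}(X)=i_0^*c_*(1_{\mathcal X})=c_*\bigl(\psi_f(1_{\mathcal X})\bigr), \]
where the last equality is Verdier's specialization theorem \cite{V} (for Chow groups compare
\cite[\S1]{Sch}).

For the second claim take $H=A_*\otimes\mathbb Z[b_1,b_2,\dots]$. Twist the pullbacks by the
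multiplicative class
\[ \mathrm{cf}(E)=\prod_l(1+b_1x_l+b_2x_l^2+\cdots), \]
where the $x_l$ are the Chern roots of $E$. Let $\rho:\tilde Z\to Z$ be the functorial resolution of
$Z_{\rm red}$, and put $\theta(Z)=\rho_*\bigl(\mathrm{cf}(T\tilde Z)\cap[\tilde Z]\bigr)$. These classes
commute with smooth pullback. If $f$ is projective, then by (\ref{spec}) and conservation of number
\cite[Thm.~10.2]{Ful} the degree of $\theta^{\vir}(\mathcal X_t)$ is independent of $t$. For $t=0$ it
depends only on $X$. For $t\neq0$ its coefficients determine all Chern numbers of $\mathcal X_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $Y'$ be a smooth scheme with a morphism to $Y$. Then $X_{Y'}$ is unobstructed by Lemma \ref{total}.
Omitting the pullback of $TY'$ from the notation, put
\[ \gamma_{Y'}=c(TY')^{-1}\cap c^{\vir}(X_{Y'}). \]
Since $Y'$ is smooth, its Chow ring acts on $A_*(X_{Y'})$ \cite[\S8.1]{Ful}. Define
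\[ e_{Y'}:A_*(Y')\to A_*(X_{Y'}),\qquad a\mapsto a\cdot\gamma_{Y'}. \]
Then $e_{Y'}\bigl(c_*(1_{Y'})\bigr)=c^{\vir}(X_{Y'})$.

Let $q:Y''\to Y'$ be a morphism of smooth schemes. By flatness, its base change $q':X_{Y''}\to X_{Y'}$
is lci, and $T_{q'}$ is the pullback of $TY''-q^*TY'$. So (V1) gives
$\gamma_{Y''}=q'^*\gamma_{Y'}=q^!\gamma_{Y'}$. If $q$ is projective, the projection formula
\cite[Prop.~8.1.1]{Ful} yields
\begin{equation}\label{proj}
q'_*\circ e_{Y''}=e_{Y'}\circ q_*.
\end{equation}
By resolution of singularities there are projective envelopes $p:Y^{(1)}\to Y$ and
$Y^{(2)}\to Y^{(1)}\times_YY^{(1)}$ with smooth sources. By \cite[Thm.~1.8]{Ki}, $A_*(Y)$ is the
coequalizer of the two direct images $A_*(Y^{(2)})\to A_*(Y^{(1)})$. So (\ref{proj}) shows that
$p_{X*}\,e_{Y^{(1)}}=f^{\vir}p_*$ for a unique homomorphism $f^{\vir}$. For any projective $Y'\to Y$ with
$Y'$ smooth, $Y^{(1)}\sqcup Y'$ is again an envelope, and it defines the same homomorphism. This proves
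(\ref{fvir}).

The functions $p_*1_{Y'}$ generate $F(Y)$, and $c_*$ is surjective, so (\ref{fvir}) determines
$f^{\vir}$. If $f$ is lci, then $f^{\#}$ satisfies (\ref{fvir}) by flat base change and (V1). Formula
(\ref{defect2}) follows from (\ref{fvir}) and $f^*p_*1_{Y'}=p_{X*}1_{X_{Y'}}$. The statement on the
support follows from Corollary \ref{milnor} and the last part of Lemma \ref{total}.
\end{proof}

We close with three examples.

\begin{itemize}
\item {\bf Degeneracy loci.} Let $\varphi:E\to F$ be a map of vector bundles of ranks $e$ and $e+1$ on a
smooth variety. Assume only that its degeneracy scheme $X$ has codimension two. Let $Z$ be the universal
degeneracy locus in the total space of $N=\mathcal{H}om(E,F)$. Since $Z$ is Cohen-Macaulay, $\varphi$
defines a regular embedding $i:X\hookrightarrow Z$ with normal bundle $N|X$. Every first order
deformation of $X$ comes locally from a deformation of the matrix \cite{Sa}. So $i$ is versal, $Z$ is
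rigid near $X$, and
\[ c^{\vir}(X)=c(N)^{-1}\cap i^*c_*(1_Z). \]
For general $\varphi$ the right side is the class $c_*(1_X)$ studied in \cite{PP1}. For arbitrary
$\varphi$ it is still an invariant of the scheme $X$, independent of $\varphi$ and of the ambient
variety.

\item {\bf Six concurrent lines.} Let $X\subset\PP^3$ be the cone over six general points of $\PP^2$. It
is defined by the four maximal minors of a $3\times4$ matrix of linear forms, and a general such matrix
defines a smooth curve of genus $3$. So $c^{\vir}(X)$ has degree $-4$. As $\chi(X)=7$, the Milnor class
is $-11$ times the vertex. Let $s_0$ be the degree of the Segre class $s(X,\PP^3)$. The four cubics map
$\PP^3$ to a surface, so $27-(9\cdot6+s_0)=0$ by \cite[Prop.~4.4]{Ful}. Hence Fulton's class
$c(T\PP^3)\cap s(X,\PP^3)$ has degree $24-27=-3$.

\item {\bf An obstruction to smoothing.} Apply Theorem \ref{general} to untwisted Chow groups and to the
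cycle $\sigma(Z)$ of the reduced singular locus of $Z$. By (\ref{spec}), $\sigma^{\vir}(X)$ has degree
zero if $X$ has a projective smoothing. Let $L$ be a line bundle on a smooth projective surface $B$.
View $L^{\oplus6}$ as a bundle of $2\times3$ matrices $(x_{ij})$, and let $Z$ be the fibrewise projective
closure of the locus of rank at most one. The equations $x_{12}=x_{21}$ and $x_{13}=x_{22}$ cut out a
bundle $X$ of projective cones over the twisted cubic. As in the first example, $X\hookrightarrow Z$ is
versal. The singular locus of $Z$ is the zero section $B$, and the normal bundle of $X$ restricts there
to $L\oplus L$. So $\sigma^{\vir}(X)$ has degree $c_1(L)^2$. If this number is not zero, then $X$ has no
projective smoothing, although each of its germs is smoothable.
\end{itemize}

\end{document}
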